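\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A telescoping sum and Hecke-Rogers identities for\\[5pt]
the universal mock theta functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.} Ji and Zhao obtained a compact form of Garvan's two-variable Hecke-Rogers identity for the Dyson rank function from the Bailey transform, Warnaar's partial theta identity and a case of the ${}_6\psi_6$ sum. We give a short proof which quotes only Jacobi's triple product identity. A telescoping sum links a function invariant under $z\mapsto 1/z$ to a function invariant under $z\mapsto q/z$, and these two symmetries determine the Laurent coefficients. The same sum proves the companion identities for $g_2(z;q)$, $H(z;q)$ and $K(z;q)$. As a supplement, we recover the infinite families of Ji and Zhao without the ${}_6\psi_6$ sum.

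\section{Introduction}

The subject of this paper is a group of double sum expansions, found by Garvan \cite{Garvan-2015} and by Ji and Zhao \cite{Ji-Zhao}, for the universal mock theta functions
\begin{align*}
g_2(z;q)&=\sum_{n=0}^{\infty}\frac{(-q;q)_nq^{\frac12 n(n+1)}}{(z,q/z;q)_{n+1}},
\qquad
g_3(z;q)=\sum_{n=0}^{\infty}\frac{q^{n(n+1)}}{(z,q/z;q)_{n+1}},\\
K(z;q)&=\sum_{n=0}^{\infty}\frac{(-1)^n(q;q^2)_nq^{n^2}}{(zq^2,q^2/z;q^2)_n},
\end{align*}
and for the rank functions of partitions and overpartitions,
\[
R(z;q)=\sum_{n=0}^{\infty}\frac{q^{n^2}}{(zq,q/z;q)_n},
\qquad
H(z;q)=\sum_{n=0}^{\infty}\frac{(-1;q)_nq^{\frac12 n(n+1)}}{(zq,q/z;q)_n}.
\]
We assume that $0<|q|<1$ and $z\neq0$. As in \cite{Gasper-Rahman}, for $0\le n\le\infty$ we write
\[
(a;q)_n=\prod_{0\le i<n}(1-aq^i),\qquad
(a_1,\ldots,a_k;q)_n=(a_1;q)_n\cdots(a_k;q)_n.
\]
In each identity below, the infinite product on the left cancels the poles of the series.

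Our main purpose is to give a simple proof of the following result \cite[Theorem 1.1]{Ji-Zhao}.

\begin{thm}[Ji and Zhao]\label{thm-R}
We have
\begin{align}
&(zq,q/z,q;q)_\infty R(z;q)\nonumber\\
&=\sum_{n=0}^{\infty}\Bigg(\sum_{j=0}^{[n/2]}(-1)^{n+j}z^{n-3j}q^{\frac12(n^2-3j^2)+\frac12(n-j)}\nonumber\\
&\hskip 3cm+\sum_{j=1}^{[n/2]}(-1)^{n+j}z^{n-3j+1}q^{\frac12(n^2-3j^2)+\frac12(n+j)}\Bigg)\label{R1}\\
&=\sum_{n=0}^{\infty}\sum_{0\le j<n/3}(-1)^{n+j}(z^{n-3j}+z^{3j-n})q^{\frac12(n^2-3j^2)+\frac12(n-j)}
+\sum_{j=0}^{\infty}q^{3j^2+j}\nonumber\\
&\quad+\sum_{n=0}^{\infty}\sum_{1\le j<(n+1)/3}(-1)^{n+j}(z^{n-3j+1}+z^{3j-n-1})q^{\frac12(n^2-3j^2)+\frac12(n+j)}
-\sum_{j=1}^{\infty}q^{3j^2-j}.\label{R2}
\end{align}
\end{thm}

Garvan's identity for $R(z;q)$ is the average of \eqref{R1} at $z$ and at $1/z$. The case $z=1$ is the expansion of $(q;q)_\infty^2$ due to Rogers and Hecke.

Garvan \cite{Garvan-2015} computed the coefficients of the powers of $z$ by way of the spt-crank function. He used Bailey's lemma, a ${}_2\phi_1$ transformation and the case $z=1$. Ji and Zhao \cite{Ji-Zhao} obtained \eqref{R2} from the Bailey transform, with a conjugate pair coming from Warnaar's partial theta identity \cite{Warnaar} and a Bailey pair coming from Slater's work on the ${}_6\psi_6$ sum \cite{Slater}. They passed to \eqref{R1} by two rearrangements of Garvan. A later method first converts $R(z;q)$ into an Appell-Lerch series, which is usually done by Watson's transformation. It then applies an expansion theorem of Bradley-Thrush \cite{Bradley-Thrush} and evaluates the resulting theta functions by the triple product identity. Garvan \cite[Section 2]{Garvan-2020} states that theorem and proves two relatives of \eqref{R1} in this way.

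The proof in Section 3 works directly with the series defining $R(z;q)$. It needs no Bailey pair, no Appell-Lerch series and no hypergeometric transformation. It produces one symmetric double sum, and \eqref{R1} and \eqref{R2} are two ways of indexing that sum.

The ingredients are old. The case of the telescoping sum used for Theorem \ref{thm-R} is the familiar relation $R(z;q)=(1-z)(1+zg_3(z;q))$. Combined with the symmetries of $R$ and $g_3$, it amounts to the known $q$-difference equation for $g_3$; see \cite{Gordon-McIntosh,Hickerson} for the functional equations of the universal mock theta functions. Reading off Laurent coefficients from such an equation is a classical device, used in this subject by Hickerson \cite{Hickerson} and by Hickerson and Mortenson \cite{Hickerson-Mortenson}, among others. Our observation is that these ingredients already give the whole theorem.

The same argument proves the companion identities. The first is \cite[Theorem 1.2]{Ji-Zhao}, and the other two are from \cite{Garvan-2015}.

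\begin{thm}[Ji and Zhao; Garvan]\label{thm-H}
We have
\begin{align}
&(1-z)(zq,q/z,q;q)_\infty\,g_2(z;q)\nonumber\\
&\quad=\sum_{n=0}^{\infty}\Bigg(\sum_{m=0}^{[n/2]}(-1)^{m+n}z^{n-2m}q^{\binom{n+1}{2}-m^2}
+\sum_{m=1}^{[n/2]}(-1)^{m+n}z^{2m-n-1}q^{\binom{n+1}{2}-m^2}\Bigg),\label{g2}\\
&(1+z)(zq,q/z,q;q)_\infty H(z;q)\nonumber\\
&\quad=\sum_{n=0}^{\infty}\sum_{|m|\le[n/2]}(-1)^{m+n}(z^{n-2|m|+1}+z^{2|m|-n})q^{\binom{n+1}{2}-m^2}.\label{H}
\end{align}
\end{thm}

\begin{thm}[Garvan]\label{thm-K}
We have
\begin{align}
&(zq^2,q^2/z,q^2;q^2)_\infty K(z;q)\nonumber\\
&\quad=\sum_{n=0}^{\infty}(-1)^n\Bigg(\sum_{m=0}^{n}z^{m-n}q^{n^2+n-\binom{m+1}{2}}
+\sum_{m=1}^{n}z^{n-m+1}q^{n^2+n-\binom{m}{2}}\Bigg).\label{K}
\end{align}
\end{thm}

Ji and Zhao also placed \eqref{R2}, \eqref{g2} and \eqref{K} in infinite families \cite[Theorems 1.3--1.5]{Ji-Zhao}. To state the three families together, put
\begin{align*}
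\delta_n(z)&=q^n(a;q)_{2n}(zq^{n+1},aq^n/z,q;q)_\infty,\\
\gamma_m(z)&=1+\sum_{r=1}^{\infty}(-1)^rq^{\binom{r+1}{2}+mr}\Big(z^r+\Big(\frac{a}{qz}\Big)^r\Big),\\
\beta^{(k)}_n&=\sum_{n=N_0\ge N_1\ge\cdots\ge N_{k-1}\ge0}\beta_{N_{k-1}}
\prod_{i=1}^{k-1}\frac{a^{N_i}q^{N_i^2}}{(q;q)_{N_{i-1}-N_i}}.
\end{align*}

\begin{thm}[Ji and Zhao]\label{thm-family}
For $k\ge1$, the identity
\begin{equation}\label{family}
\sum_{n=0}^{\infty}\beta_n^{(k)}\delta_n(z)=\sum_{m=0}^{\infty}\big(a^mq^{m^2}\big)^{k-1}\lambda_m\gamma_m(z)
\end{equation}
holds in each of the following cases, where the $\lambda_m$ not listed are zero:
\begin{align*}
&\textup{(i)}&&a=q,&&\beta_n=\frac{q^{n^2-n}}{(q;q)_{2n}},&&\lambda_{3j}=q^{3j^2+j},\quad\lambda_{3j-1}=-q^{3j^2-j};\\
&\textup{(ii)}&&a=q^2,&&\beta_n=\frac{(-q;q)_nq^{\binom n2}}{(q^2;q)_{2n}},&&\lambda_{2m}=(-1)^mq^{m^2+m};\\
&\textup{(iii)}&&a=q,&&\beta_n=\frac{(-1)^n(q^{1/2};q)_nq^{n^2/2-n}}{(q;q)_{2n}},&&\lambda_m=(-1)^mq^{(m^2+m)/4}.
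\end{align*}
\end{thm}

We prove this supplement in Section 6, which is not used in the earlier sections.

\section{A telescoping sum and Laurent coefficients}

In this section we collect what is needed for Theorems \ref{thm-R}--\ref{thm-K}. Jacobi's triple product identity \cite[(II.28)]{Gasper-Rahman} states that
\begin{equation}\label{JTP}
\theta(z):=(z,q/z,q;q)_\infty=\sum_{r=-\infty}^{\infty}t_rz^r,\qquad t_r=(-1)^rq^{r(r-1)/2}.
\end{equation}

\begin{lem}\label{tele}
Let $x,y,c\in\mathbb C$, and define $w_0=1$ and $w_{n+1}=(c+xyq^n)q^nw_n$. Then
\[
\sum_{n=0}^{\infty}w_n\big(1-(x+y+c)q^n\big)(xq^{n+1},yq^{n+1},q;q)_\infty=(x,y,q;q)_\infty .
\]
\end{lem}

\begin{proof}
Let $T_n=w_n(xq^n,yq^n,q;q)_\infty$. The $n$th summand is $T_n-T_{n+1}$, because
\[
(1-xq^n)(1-yq^n)-(c+xyq^n)q^n=1-(x+y+c)q^n.
\]
Since $T_n\to0$, the sum is $T_0$.
\end{proof}

Note that $\sum|w_n|<\infty$. The series called $F$ and $G$ below therefore converge locally uniformly for $z\ne0$, and so have Laurent expansions there. We use two facts about such an expansion $\Phi(z)=\sum_r\phi_rz^r$. The coefficients $\phi_r$ are bounded, since the series converges at $z=1$. Also, if $\Phi(b/z)=\Phi(z)$, then $\phi_{-r}=b^r\phi_r$.

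\section{The two-variable identity for $R(z;q)$}

\begin{proof}[Proof of Theorem \ref{thm-R}]
Let
\begin{align*}
F(z)&=\sum_{n=0}^{\infty}q^{n^2}(zq^{n+1},q^{n+1}/z,q;q)_\infty=\sum_{r=-\infty}^\infty u_rz^r,\\
G(z)&=\sum_{n=0}^{\infty}q^{n^2+n}(zq^{n+1},q^{n+2}/z,q;q)_\infty=\sum_{r=-\infty}^\infty v_rz^r.
\end{align*}
Thus $F(z)$ is the left side of \eqref{R1}, and $G(z)=\theta(z)g_3(z;q)$. Take $(x,y,c)=(z,q/z,0)$ in Lemma \ref{tele}. Then $w_n=q^{n^2}$ and $1-(x+y+c)q^n=(1-q^{n+1}/z)-zq^n$, so that
\[
F(z)-zG(z)=\theta(z).
\]
Term by term we have $F(1/z)=F(z)$ and $G(q/z)=G(z)$. These three relations say that
\[
u_r=t_r+v_{r-1},\qquad u_{-r}=u_r,\qquad v_{-r}=q^rv_r .
\]
Hence
\[
u_r=u_{-r}=t_{-r}+q^{r+1}v_{r+1}=t_{-r}+q^{r+1}(u_{r+2}-t_{r+2}).
\]
Iterate this for $r\ge0$. After $j$ steps the remainder is $q^{j(j+r)}u_{r+2j}$, which tends to $0$. Therefore
\begin{equation}\label{R-coeff}
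u_r=\sum_{j=0}^{\infty}q^{j(j+r)}t_{-r-2j}-\sum_{j=1}^{\infty}q^{j(j+r)}t_{r+2j}.
\end{equation}
It follows that
\begin{equation}\label{R-sym}
F(z)=\sum_{i,j\ge0}(-1)^{i+j}z^{i-j}q^{ij+\binom{i+j+1}{2}}
-\sum_{i,j\ge1}(-1)^{i+j}z^{i-j}q^{ij+\binom{i+j}{2}}.
\end{equation}
Indeed, \eqref{R-coeff} with $i=j+r$ shows that the coefficients of $z^r$ agree for $r\ge0$, and both sides are invariant under $z\mapsto1/z$.

It remains to rename the indices in these absolutely convergent sums. Put $i=n-2j$ in the first and $i=n-2j+1$ in the second. In both, the condition on $i$ becomes $j\le n/2$ and the total sign becomes $(-1)^{n+j}$. The exponents of $q$ become $\frac12(n^2-3j^2)+\frac12(n-j)$ and $\frac12(n^2-3j^2)+\frac12(n+j)$. This is \eqref{R1}.

For \eqref{R2}, first pair each term of \eqref{R-sym} having $i>j$ with the term in which $i$ and $j$ are exchanged, and then make the same substitutions. The condition $i>j$ becomes $j<n/3$ in the first sum and $j<(n+1)/3$ in the second. The terms with $i=j$ give $\sum_{j\ge0}q^{3j^2+j}-\sum_{j\ge1}q^{3j^2-j}$.
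\end{proof}

In the notation of Hickerson and Mortenson \cite{Hickerson-Mortenson}, the right side of \eqref{R-sym} is $f_{1,2,1}(zq,q/z,q)$, one of the double sums which they express by Appell-Lerch series.

\section{The two-variable identities for $g_2(z;q)$ and $H(z;q)$}

In this section we first expand $g_2(z;q)$, and then pass to $H(z;q)$.

\begin{proof}[Proof of Theorem \ref{thm-H}, Eq.~\eqref{g2}]
The left side of \eqref{g2} is
\[
G(z)=\sum_{n=0}^{\infty}(-q;q)_nq^{\binom{n+1}{2}}(zq^{n+1},q^{n+2}/z,q;q)_\infty=\sum_{r=-\infty}^\infty v_rz^r,
\]
and $G(q/z)=G(z)$ gives $v_{-r}=q^rv_r$. Take $(x,y,c)=(zq,q/z,q)$ in Lemma \ref{tele}, and multiply by $1-z$. Here $w_n=(-q;q)_nq^{\binom{n+1}{2}}$ and
\[
(1-z)\big(1-(x+y+c)q^n\big)=(1-q^{n+1}/z)-z(1-zq^{n+1}),
\]
so that
\begin{equation}\label{g2-rel}
G(1/z)-zG(z)=\theta(z).
\end{equation}
The coefficient of $z^{-r}$ gives $v_r=t_{-r}+v_{-r-1}=t_{-r}+q^{r+1}v_{r+1}$. Iterating as before, we find for $r\ge0$ that
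\begin{equation}\label{g2-coeff}
v_r=\sum_{m=0}^{\infty}q^{mr+\binom{m+1}{2}}t_{-r-m}
=(-1)^rq^{\binom{r+1}{2}}\sum_{m=0}^{\infty}(-1)^mq^{m^2+m+2mr}.
\end{equation}
Insert this in $G(z)=\sum_{r\ge0}v_rz^r+\sum_{r\ge1}q^rv_rz^{-r}$. In the first sum put $n=r+2m$. In the second put $n=r+2m+1$ and then replace $m$ by $m-1$. The result is \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}, Eq.~\eqref{H}]
Take $(x,y,c)=(z,q/z,q)$ in Lemma \ref{tele}. Now $w_n=(-1;q)_nq^{\binom{n+1}{2}}$ and
\[
1-(x+y+c)q^n=(1+z)(1-q^{n+1}/z)-z(1+q^n).
\]
Since $(1+q^n)(-1;q)_n=2(-q;q)_n$, the lemma says that the left side of \eqref{H} is $\theta(z)+2zG(z)$. This is the known relation between $H$ and $g_2$; see \cite{McIntosh}. By \eqref{g2-rel} this expression equals $G(1/z)+zG(z)$, which is the right side of \eqref{H} by \eqref{g2}.
\end{proof}

\section{The two-variable identity for $K(z;q)$}

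In this section Lemma \ref{tele} and \eqref{JTP} are used in base $q^2$.

\begin{proof}[Proof of Theorem \ref{thm-K}]
Take $(x,y,c)=(z,q^2/z,-q)$, so that $w_n=(-1)^n(q;q^2)_nq^{n^2}$. Let
\begin{align*}
F(z)&=\sum_{n=0}^{\infty}w_n(zq^{2n+2},q^{2n+2}/z,q^2;q^2)_\infty=\sum_{r=-\infty}^\infty u_rz^r,\\
G(z)&=\sum_{n=0}^{\infty}w_nq^{2n}(zq^{2n+2},q^{2n+4}/z,q^2;q^2)_\infty=\sum_{r=-\infty}^\infty v_rz^r.
\end{align*}
Then $F(z)$ is the left side of \eqref{K}. As $1-(x+y+c)q^{2n}=(1-q^{2n+2}/z)-(z-q)q^{2n}$, the lemma gives
\[
F(z)-(z-q)G(z)=\sum_{r=-\infty}^\infty s_rz^r,\qquad s_r=(-1)^rq^{r(r-1)}.
\]
Thus $u_r-s_r=v_{r-1}-qv_r$. From $F(1/z)=F(z)$ and $G(q^2/z)=G(z)$ we obtain
\[
u_r=u_{-r}=s_{-r}-q^{2r+1}(v_r-qv_{r+1})=s_{-r}-q^{2r+1}(u_{r+1}-s_{r+1}).
\]
For $r\ge0$, iteration yields
\begin{align}
u_r&=\sum_{j=0}^{\infty}(-1)^jq^{j(j+2r)}s_{-r-j}-\sum_{j=1}^{\infty}(-1)^jq^{j(j+2r)}s_{r+j}\nonumber\\
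&=(-1)^rq^{r^2+r}\sum_{m=0}^{\infty}(-1)^mq^{\binom{m+1}{2}+2mr},\label{K-coeff}
\end{align}
where the two sums over $j$ supply the terms $m=2j$ and $m=2j-1$. Insert this in $F(z)=\sum_{r\ge0}u_rz^{-r}+\sum_{r\ge1}u_rz^r$ and put $n=r+m$. Replacing $m$ by $m-1$ in the second sum gives \eqref{K}.
\end{proof}

\section{Generalization to infinite families}

For Theorem \ref{thm-family} we follow Warnaar \cite{Warnaar} and Ji and Zhao \cite{Ji-Zhao} in combining a partial theta identity with the Bailey chain \cite{Andrews}. The difference is that the three initial Bailey pairs are now consequences of Theorems \ref{thm-R}--\ref{thm-K}. Both sides of \eqref{family} are analytic functions of $q^{1/2}$ in the punctured unit disc, so we may assume that $0<q<1$.

We begin with Warnaar's identity \cite[Theorem 1.5]{Warnaar}, and include a proof for completeness. A proof by telescoping was given earlier by Chen and Xia \cite{Chen-Xia}.

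\begin{lem}[Warnaar]\label{lem-W}
Let $\varphi(x)=\sum_{r\ge0}t_rx^r$. Then
\[
L(x,y):=\sum_{n=0}^{\infty}\frac{(xy/q;q)_{2n}\,q^n}{(q,xy;q)_n}(xq^n,yq^n,q;q)_\infty=\varphi(x)+\varphi(y)-1 .
\]
\end{lem}

\begin{proof}
Put $p=xy$. Both sides are entire in $x$ and $y$, since $(p;q)_n$ divides $(p/q;q)_{2n}$. We show that for $|p|<1$ both satisfy
\begin{equation}\label{W-eq}
(1+y)L(x,yq)+(1+x)L(xq,y)-(1-p)L(xq,yq)=1-p .
\end{equation}
For $\varphi(x)+\varphi(y)-1$ this follows from $\varphi(x)=1-x\varphi(xq)$. For the series, let
\[
P_n=\frac{(p;q)_{2n}}{(q,pq;q)_n}(xq^{n+1},yq^{n+1},q;q)_\infty,\qquad
T_n=(1-q^n)(1-xq^n)(1-yq^n)P_n .
\]
The $n$th term on the left of \eqref{W-eq} is $A_n-B_n$, where
\[
A_n=q^n\big((1+y)(1-xq^n)+(1+x)(1-yq^n)\big)P_n,\qquad
B_n=q^n\frac{(1-pq^{2n})(1-pq)}{1-pq^{n+1}}P_n .
\]
Since $T_{n+1}=P_n(1-pq^{2n})(1-pq^{2n+1})/(1-pq^{n+1})$, we have
\[
A_n+T_n=(1+q^n)(1-pq^{2n})P_n=B_n+T_{n+1}.
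\]
Now $T_0=0$ and $T_n\to1-p$, which proves \eqref{W-eq}.

Suppose that the two sides of the lemma differ, and let $d\,x^iy^j$ be a nonzero term of least total degree in their difference. Then \eqref{W-eq} gives $(q^i+q^j-q^{i+j})d=0$, which is impossible for $0<q<1$.
\end{proof}

\begin{lem}\label{lem-step}
Let $a\in\{q,q^2\}$. Suppose that $(\beta_n)$ is bounded, that $\sum_mq^{-m}|\lambda_m|<\infty$, and that
\begin{equation}\label{seed}
\sum_{n=0}^{\infty}\beta_n\delta_n(z)=\sum_{m=0}^{\infty}\lambda_m\gamma_m(z)\qquad\text{for all }z\ne0 .
\end{equation}
Then the same three statements hold for
\[
\beta_n'=\sum_{j=0}^{n}\frac{a^jq^{j^2}}{(q;q)_{n-j}}\beta_j,\qquad \lambda_m'=a^mq^{m^2}\lambda_m .
\]
\end{lem}

\begin{proof}
The two growth conditions are clearly preserved. Lemma \ref{lem-W} with $x=zq^{m+1}$ and $y=aq^m/z$ reads
\[
\gamma_m(z)=\sum_{n=m}^{\infty}M_{n,m}\delta_n(z),\qquad
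M_{n,m}=\frac{q^{-m}(1-aq^{2m})}{(q;q)_{n-m}(a;q)_{n+m+1}} .
\]
By absolute convergence, \eqref{seed} is therefore equivalent to $\sum_ne_n\delta_n(z)=0$, where the sequence $e_n=\beta_n-\sum_{m\le n}M_{n,m}\lambda_m$ is bounded. For $z<0$ and $n>N$ we have
\[
0<\frac{\delta_n(z)}{\delta_N(z)}\le\frac{q^{n-N}}{1-zq^{N+1}} .
\]
If $e_N$ were the first nonzero term, then dividing by $\delta_N(z)$ and letting $z\to-\infty$ would give $e_N=0$. So \eqref{seed} holds if and only if $\beta_n=\sum_{m\le n}M_{n,m}\lambda_m$ for all $n$. Up to normalization, this is the definition of a Bailey pair.

It remains to check the usual step of the Bailey chain,
\[
\sum_{j=m}^{n}\frac{a^jq^{j^2}}{(q;q)_{n-j}}M_{j,m}=a^mq^{m^2}M_{n,m}.
\]
With $j=m+i$, $N=n-m$ and $b=aq^{2m}$, this is
\[
\sum_{i=0}^{N}\frac{b^iq^{i^2}}{(q;q)_{N-i}(q,bq;q)_i}=\frac1{(q,bq;q)_N},
\]
a limiting case of the $q$-Chu-Vandermonde sum \cite[(II.7)]{Gasper-Rahman}.
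\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-family}]
The growth conditions of Lemma \ref{lem-step} hold in all three cases, so by induction it suffices to treat $k=1$. Both sides of \eqref{family} are invariant under $z\mapsto a/(qz)$, so we need only compare the coefficients of $z^r$ for $r\ge0$. On the right this coefficient is
\[
(-1)^rq^{\binom{r+1}{2}}\sum_{m=0}^{\infty}\lambda_mq^{mr}.
\]
In cases (i), (ii) and (iii), the left side is respectively the function $F$ of Section 3, the function $G$ of Section 4, and the function $F$ of Section 5 with $q$ replaced by $q^{1/2}$. The coefficients agree by \eqref{R-coeff}, \eqref{g2-coeff} and \eqref{K-coeff}.
\end{proof}

To obtain the forms printed in \cite{Ji-Zhao}, put $n_i=N_i-N_{i+1}$ with $N_k=0$, replace $q$ by $q^2$ in case (iii), and repeat the changes of index made in Sections 3--5. The right side of \eqref{family} becomes that of \eqref{R2}, \eqref{g2} or \eqref{K}, with the summands multiplied by
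\[
q^{3(k-1)j(3j\pm1)},\qquad q^{4(k-1)(m^2\pm m)},\qquad q^{2(k-1)(m^2\pm m)},
\]
respectively. The upper sign belongs to the sums in which $j$ or $m$ starts at $0$, and the lower sign to those in which it starts at $1$.

\end{document}
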